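# Transition Pruning for Büchi Automata beyond Direct Simulation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clemente and Mayr gave four rules for deleting transitions from a Büchi automaton in parallel. All four use *direct* relations, in which every visit to an accepting state must be matched at once. We determine how far this requirement can be relaxed. For each rule we give a decidable, necessary and sufficient criterion for soundness. It covers all regular winning conditions that depend only on the order of the visits and have the basic closure properties shared by the standard conditions.

All four rules can be strengthened. In two of them only the *first* visit must be matched on time, and language inclusion suffices afterwards. In the other two it suffices to compare visits lexicographically. These conditions are maximal. The corresponding simulations are computable within the standard time bound for fair simulation, and they reduce to constant size a family of automata on which the earlier quotienting and pruning rules have no effect.

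## 1 Introduction

Model checkers and automata-based decision procedures often produce Büchi automata that are much larger than necessary. Exact minimization is PSPACE-hard, so tools use reductions guided by preorders on states. One of the most effective is *transition pruning*. A transition $p\xrightarrow{a}r$ is deleted if there is a transition $p'\xrightarrow{a}r'$ such that $p'$ is better than $p$ in a backward relation and $r'$ is better than $r$ in a forward relation. All such transitions are deleted at once.

Pruning with direct simulation goes back to [2, 12]. The strongest rules we know of are the four of Clemente and Mayr [4, 5], which combine direct simulations and direct trace inclusions in both directions. They also showed that delayed and fair simulation are unsound for pruning. Language inclusion can be used when the better transition has the same source and lies on no cycle [12, 5]. The method of [9] uses fair simulation, but validates tentative changes by further simulation tests. The extension in [1] concerns finite trees, where fairness does not arise.

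This leaves open which winning conditions weaker than the direct one are sound for pruning. Our results are the following.

1. We classify, for each of the four rules, the regular winning conditions for which it is sound (Theorem 3.1). The class of conditions is defined in Section 2. It contains the direct, delayed and fair conditions.
2. We obtain stronger versions of all four rules, based on *prompt* and *lexicographic* conditions, and show that these conditions cannot be weakened (Corollary 6.5).
3. For backward trace inclusion we also remove the regularity assumption. There are exactly two maximal sound conditions: the lexicographic one, and the counting condition that [4] uses for inclusion checking (Theorem 3.2).
4. We show that the new simulations are computable in polynomial time, and that their advantage can be unbounded (Section 7).

The lexicographic comparison of runs is borrowed from Büchi complementation and determinization [11, 10, 8]. In particular, Fogarty et al. [8] use it to delete edges from the run DAG of a single word. The demand that Duplicator's first visit be on time is also part of the *early simulation* of Chen et al. [3], which constrains the later visits too and is used for subsumption in emptiness checks.

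## 2 Preliminaries

A Büchi automaton (BA) is a tuple $\mathcal A=(\Sigma,Q,I,F,\delta)$, not necessarily complete. A *trace* is a finite or infinite path $\pi=q_0\xrightarrow{a_0}q_1\xrightarrow{a_1}\cdots$. We write $\pi[0..i]$ for its prefix ending in $q_i$, and $\pi[i..]$ for its suffix starting there. Its set of *visits* is $V(\pi)=\{i\mid q_i\in F\}$. It is *initial* if $q_0\in I$, and *fair* if $V(\pi)$ is infinite. A *run* is an infinite initial trace, and $\mathcal L(\mathcal A)$ is the set of words that have a fair run. A state is *dead* if it lies on no fair run.

We abbreviate "ultimately periodic" by u.p. Recall that $\omega$-regular languages are closed under Boolean operations, and that each nonempty one contains a u.p. word.

**Pruning.** For relations $R_b,R_f$ on $Q$, let
$$P(R_b,R_f)=\{((p,a,r),(p',a,r'))\in\delta\times\delta \mid p\,R_b\,p',\ r\,R_f\,r'\}.$$
Let $P$ be a strict partial order on $\delta$. A transition $t$ is *dominated* by $t'$ if $t\,P\,t'$. As in [4], $P$ is *good for pruning* (GFP) if deleting all dominated transitions preserves the language. This property passes to smaller relations. A rule is *sound* if it is GFP on every BA.

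**Winning conditions.** A *schedule* is a set $X\subseteq\mathbb R$ with finitely many points below each bound. Real points are only a convenience, since finitely many schedules can always be moved into $\mathbb N$ preserving order.

Let $\Gamma=\{S,D,B\}$, for Spoiler, Duplicator and both. The *pattern* $\langle X,Y\rangle\in\Gamma^*\cup\Gamma^\omega$ lists $X\cup Y$ in increasing order. It has $S$ for a point of $X\setminus Y$, $D$ for a point of $Y\setminus X$, and $B$ for a point of $X\cap Y$. For traces we put $\langle\pi,\pi'\rangle=\langle V(\pi),V(\pi')\rangle$. For a set $C$ of patterns, $X\le_C Y$ means $\langle X,Y\rangle\in C$.

**Definition.** A *forward condition* is a set $C\subseteq\Gamma^*\cup\Gamma^\omega$ such that:

- (W1) $\le_C$ is transitive and contains $\subseteq$.
- (W2) $BC\subseteq C$.
- (W3) If $X\le_C Y$ and $X$ is infinite, then $Y$ is infinite.

A *backward condition* is a set $E\subseteq\Gamma^*$ that satisfies (W1) on finite schedules and $BE\cup EB\subseteq E$. A condition is *regular* if its finite patterns form a regular language and its infinite patterns form an $\omega$-regular one.

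Thus a condition is a preorder at least as permissive as the direct one, and a common visit at an end of the play does no harm. By (W1), a pattern stays in a condition when we delete visits of Spoiler or add visits of Duplicator.

Write $X\trianglelefteq Y$ if $X=Y$ or the least point of the symmetric difference belongs to $Y$. This is a total order. The following are conditions, and all except $\mathsf{bwc}$ are regular. Those not in bold appear in [4].

| Direction | Condition | $X\le Y$ iff |
|---|---|---|
| forward | direct, $\mathsf{di}$ | $X\subseteq Y$ |
| forward | delayed, $\mathsf{de}$ | each $x\in X$ has some $y\in Y$ with $y\ge x$ |
| forward | fair, $\mathsf f$ | if $X$ is infinite, so is $Y$ |
| forward | **prompt**, $\mathsf{pr}$ | if $X$ is infinite, then $Y$ is infinite and $\min Y\le\min X$ |
| forward | **lexicographic**, $\mathsf{lex}$ | if $X$ is infinite, then $Y$ is infinite and $X\trianglelefteq Y$ |
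| backward | direct, $\mathsf{bw}$ | $X\subseteq Y$ |
| backward | acceptance-blind | always |
| backward | counting, $\mathsf{bwc}$ | $\lvert X\rvert\le\lvert Y\rvert$ |
| backward | **lexicographic**, $\mathsf{bwlex}$ | $X\trianglelefteq Y$ |

**Trace inclusions.** We write $p\subseteq^C q$ if every infinite trace $\pi$ from $p$ is matched by a trace $\pi'$ from $q$ on the same word with $\langle\pi,\pi'\rangle\in C$. We write $p\subseteq^E q$ if every finite initial trace $\pi$ ending in $p$ is matched by an initial trace $\pi'$ on the same word, ending in $q$, with $\langle\pi,\pi'\rangle\in E$.

**Simulations.** In the simulation game from $(p,q)$, Spoiler repeatedly takes a transition and Duplicator answers with one on the same letter. A player who cannot move loses. We write $p\sqsubseteq^C q$ if Duplicator has a winning strategy, where she wins an infinite play if its pattern is in $C$.

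For $p\sqsubseteq^E q$, transitions are taken backwards. Whenever Spoiler's state is initial, including at the start, Duplicator's state must be initial too, and the pattern of the two traces built so far, read forwards, must be in $E$.

By (W1), all four relations are preorders; for the simulations, compose strategies. Each simulation is contained in the corresponding trace inclusion. Strict parts are written $\subset$ and $\sqsubset$. On automata without dead states, $\mathsf{di}$ and $\mathsf{bw}$ give the direct relations of [4].

## 3 The Sound Pruning Rules

Two properties of a forward condition $C$ matter. Its *depth* is
$$d(C)=\min\{j\ge0\mid B^jSD^mB^\omega\in C\text{ for some }m\ge0\},$$
with $d(C)=\infty$ if there is no such $j$. It measures how many common visits must occur before Duplicator may trade a visit for finitely many later ones. The delayed and fair conditions have depth $0$, the prompt condition has depth $1$, and $\mathsf{di}$ and $\mathsf{lex}$ have depth $\infty$.

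We call $C$ *cancellative* if $B\alpha\in C$ implies $\alpha\in C$. Both $\mathsf{di}$ and $\mathsf{lex}$ are cancellative. A cancellative condition has depth $0$ or $\infty$.

A backward condition $E$ is *$k$-cancellative* if $\alpha\beta\in E$ implies $\alpha\in E$ whenever $\beta\in B^*\cup B^k\Gamma^*$. For $k=\infty$, only $\beta\in B^*$ is considered. The conditions $\mathsf{bw}$ and $\mathsf{bwlex}$ are prefix-closed, hence $k$-cancellative for every $k$.

**Theorem 3.1.** *Let $C$ be a regular forward condition and $E$ a regular backward condition.*

1. *$P(\mathit{id},\subset^C)$ is sound iff $d(C)\ge1$.*
2. *$P(\subset^E,\mathit{id})$ is sound iff $E\subseteq\mathsf{bwlex}$.*
3. *$P(\sqsubset^E,\subseteq^C)$ is sound iff $d(C)\ge1$, $E\subseteq\mathsf{bwlex}$, and $E$ is $d(C)$-cancellative.*
4. *$P(\subseteq^E,\sqsubset^C)$ is sound iff $d(C)\ge1$, $E\subseteq\mathsf{bwlex}$, and $C$ is cancellative.*

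*In the sound cases of 1 and 2, the strict trace inclusion can be replaced by any strict partial order contained in the trace inclusion.*

We call these Rules 1–4. The four pruning theorems of [4] are the case $C=\mathsf{di}$, $E=\mathsf{bw}$.

The criteria are decidable from automata for $C$ and $E$. The depth can be read off the regular language $\{\sigma\mid\sigma B^\omega\in C\}$, and the other requirements are inclusions between regular or $\omega$-regular languages.

**Theorem 3.2.** *For an arbitrary backward condition $E$, the following are equivalent:*

1. *$P(\subset^E,\mathit{id})$ is sound.*
2. *$P(\subseteq^E,\sqsubset^{\mathsf{di}})$ is sound.*
3. *$E\subseteq\mathsf{bwlex}$ or $E\subseteq\mathsf{bwc}$.*

The following table extends that of [4]. Here ✓ marks a known sound rule, ★ a new sound rule, and × an unsound one.

| $R_b\backslash R_f$ | $\mathit{id}$ | $\sqsubset^{\mathsf{di}}$ | $\sqsubset^{\mathsf{lex}}$ | $\subset^{\mathsf{di}}$ | $\subset^{\mathsf{pr}}$ | $\sqsubset^{\mathsf{de}}$ |
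|---|---|---|---|---|---|---|
| $\mathit{id}$ | – | ✓ | ★ | ✓ | ★ | × |
| $\sqsubset^{\mathsf{bw}}$ | ✓ | ✓ | ★ | ✓ | ★ | × |
| $\sqsubset^{\mathsf{bwlex}}$ | ★ | ★ | ★ | ★ | ★ | × |
| $\subset^{\mathsf{bw}}$ | ✓ | ✓ | ★ | × | × | × |
| $\subset^{\mathsf{bwlex}}$ | ★ | ★ | ★ | × | × | × |

Trace inclusion on both sides is unsound for all $C$ and $E$. Indeed, in the counterexample of [4, Fig. 2(a)] the inclusions hold in the direct sense and are strict already as inclusions of languages.

## 4 The Structure of Winning Conditions

We first show that a condition which tolerates one late visit usually tolerates arbitrarily many at a fixed price.

**Lemma 4.1.** *Let $E$ be a backward condition containing a pattern that begins with $B^jS$. If $E$ is regular, or if $E\not\subseteq\mathsf{bwc}$, then $B^jS^*D^\ell\subseteq E$ for some $\ell\ge1$.*

*Proof.* Deleting Spoiler's later visits, and adding a visit of Duplicator, gives $B^jSD^m\in E$ with $m\ge1$. We may pad this pattern with $B$'s on both sides. So a finite schedule grows in $\le_E$ if a point with at least $j$ predecessors is replaced by $m$ points lying to its right and before the next point, if there is one.

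Start from $x_1<\dots<x_{j+n}$ and replace $x_{j+n},\dots,x_{j+1}$ in this order. Each time, put the new points to the right of $x_{j+n}$ and to the left of all earlier new points. This shows that $B^jS^nD^{nm}\in E$ for all $n$.

If $E$ is regular, fix a large $n$ and pump inside $S^n$. With $\ell=nm$ we get $B^jS^{n'}D^\ell\in E$ for arbitrarily large $n'$, hence for all $n'$ by deleting visits of Spoiler.

If $E\not\subseteq\mathsf{bwc}$, take a pattern in $E$ in which Spoiler has $\ell$ visits and Duplicator has fewer. While the schedule constructed above has at least $\ell$ new points, apply this pattern, preceded by $B$'s, to its last $\ell$ points. Keep all replacement points to the right of $x_{j+n}$. Each application lowers the number of new points. When fewer than $\ell$ remain, add points to make exactly $\ell$. This gives $B^jS^nD^\ell\in E$ for every $n$. ∎

**Corollary 4.2.** *If $C$ is a regular forward condition of finite depth $k$, then $B^kS^*D^\ell B^\omega\subseteq C$ for some $\ell\ge1$.*

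*Proof.* The language $\{\sigma\in\Gamma^*\mid\sigma B^\omega\in C\}$ is regular. It is a backward condition: for (W1), append a common infinite tail to the schedules involved. Apply Lemma 4.1. ∎

The depth refers only to plays in which the two players eventually have the same visits. To control other periodic plays, we need to undo their effect far in the future. The next lemma makes this possible.

**Lemma 4.3.** *Let $m\ge1$. Every preorder $\preceq$ on the $m$-element subsets of a circle that is invariant under orientation-preserving homeomorphisms is symmetric.*

*Proof.* All homeomorphisms below preserve orientation. Let $U\preceq U'$ with $U\ne U'$.

Given an $m$-set $W$ and $z\in W$, choose a homeomorphism $g$ with $gU=W$ that sends a point of $U\setminus U'$ to $z$ and sends $U'\setminus U$ outside $U$. Then $W\preceq gU'$ and $gU'\cap U\subseteq W\setminus\{z\}$. Starting from $U'$ and applying this at most $m$ times, we obtain $W\succeq U'$ disjoint from $U$.

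As in the cycle lemma [6], walk around the circle, counting $+1$ at points of $U$ and $-1$ at points of $W$. Cut it at a point outside $U\cup W$ where the running sum is least, and identify the rest with $(0,1)$. The $i$-th points of $U$ and $W$ then satisfy $u_i<w_i$ for all $i$.

Let $f$ be the piecewise linear homeomorphism interpolating $f(0)=0$, $f(u_i)=w_i$ and $f(1)=1$. We have $f(t)>t$ on $(0,1)$, so $f^N(u_1)>u_m$ for some $N\ge1$. From $U\preceq W=fU$ and invariance we get
$$U\preceq U'\preceq fU\preceq f^2U\preceq\dots\preceq f^NU.$$
The sets $U$ and $f^NU$ lie in disjoint arcs, so some homeomorphism exchanges them. Hence $f^NU\preceq U$, and therefore $U'\preceq U$. ∎

Call a pattern *periodic* if it has the form $\sigma\tau^\omega$, where $\tau$ contains a visit of Spoiler. Its *rate* is the number of Duplicator's visits in $\tau$ divided by the number of Spoiler's. A forward condition is *lossy* if it contains a periodic pattern of rate below $1$. By (W3), all rates occurring in a forward condition are positive.

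**Lemma 4.4.** *Let $C$ be a forward condition and $\alpha\in C$ a periodic pattern beginning with $B^jS$. If $\alpha$ has rate $1$, or if $C$ is lossy, then $d(C)\le j$.*

*Proof.* A *tail* is a nonempty, locally finite set $T\subseteq\mathbb R$ with $T+L=T$ for some positive integer $L$. Its density is $|T\cap[0,L)|/L$. Two tails have a bi-infinite pattern $\cdots\tau\tau\tau\cdots$.

Write $T\preceq T'$ if the following holds for every bound $b$ and every schedule $X$ that eventually agrees with $T$: there is a schedule $Y\ge_C X$ that agrees with $X$ below $b$ and eventually agrees with $T'$. This is a preorder containing $\subseteq$. We claim that
$$T\preceq T'\iff \sigma\tau^\omega\in C\text{ for some }\sigma\in\Gamma^*.\tag{1}$$
The forward implication is immediate. Conversely, given $X$ and $b$, choose a large $c\notin X\cup T\cup T'$ such that:

- $X$ agrees with $T$ above $c$;
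- the pattern of $T,T'$ above $c$ is $\tau^\omega$;
- $X$ has more than $|\sigma|$ points in $(b,c)$.

Let $Y$ agree with $T'$ above $c$. Below $c$, choose it so that the pattern there has the form $B^i\sigma$. Then $Y$ agrees with $X$ below $b$, and $X\le_CY$ by (W2). This proves (1). In particular, $\preceq$ depends only on patterns.

*(i) If $T\preceq T'$ and $T'$ is no denser than $T$, then $T'\preceq T$.* Take a common period $L$, and enlarge $T'$ to an $L$-periodic tail $T''$ with the density of $T$. The $L$-periodic tails of this density are the $m$-subsets of $\mathbb R/L\mathbb Z$, for some $m$. By (1), Lemma 4.3 applies to them. Since $T\preceq T''$, we get $T'\preceq T''\preceq T$.

*(ii) If $C$ is lossy and $T\preceq T'$, then $T'\preceq T$.* Let $\sigma\tau^\omega\in C$ have rate $\lambda<1$, with $s$ visits of Spoiler in $\tau$. Any tail $T_1$ has a period containing a multiple of $s$ points. So there is a tail $T_2$ such that $T_1,T_2$ have pattern $\cdots\tau\tau\cdots$. By (1), $T_1\preceq T_2$, and the density has been multiplied by $\lambda$. Iterating from $T'$ gives a tail $T''\succeq T'$ no denser than $T$. By (i), $T''\preceq T$.

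Now write $\alpha=\langle X,Y\rangle$ with $X\cup Y=\mathbb N$. These schedules eventually agree with tails $T$ and $T'$, and $T\preceq T'$ by (1). By (i) or (ii), $T'\preceq T$. So some $Z\ge_CY$ agrees with $Y$ below $j+1$ and eventually agrees with $X$. Thus $\langle X,Z\rangle=B^jS\sigma B^\omega\in C$ for some $\sigma$. Deleting Spoiler's visits in $\sigma$ gives $d(C)\le j$. ∎

## 5 Soundness of the Pruning Rules

The words lost by pruning form an $\omega$-regular language. It therefore suffices to fix a u.p. word $w\in\mathcal L(\mathcal A)$ and find a fair run on $w$ with no dominated transition. All runs in this section are on $w$. We also fix a regular forward condition $C$ and put $k=d(C)$.

The *density* of a u.p. run is the limiting frequency of its visits. The u.p. runs are the u.p. initial paths in the finite product of $\mathcal A$ with a lasso for $w$. Since closed walks decompose into simple cycles, their maximal density is attained. It is positive because $w$ is accepted.

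Call a run *good* if it is u.p. and fair and, in case $C$ is not lossy, has maximal density. Let $\mathcal R$ be the set of runs all of whose finite prefixes extend to good runs. It is nonempty and compact in the product topology. Goodness does not depend on finite prefixes. Hence a run that eventually coincides with a member of $\mathcal R$ is in $\mathcal R$.

We denote the states of runs $\pi,\pi'$ by $q_l,q'_l$.

**Lemma 5.1.** *Let $\pi\in\mathcal R$. Let $\rho$ be an initial trace on the first $i$ letters of $w$, ending in a state $r$ with $q_i\subseteq^Cr$. Then $\rho$ extends to a run $\pi'\in\mathcal R$ such that:*

*(a) $\langle\pi[i..],\pi'[i..]\rangle$ has no prefix $B^jS$ with $j<k$.*

*If $q_i\sqsubseteq^Cr$ and $C$ is cancellative, we can also ensure:*

*(b) $q_l\sqsubseteq^Cq'_l$ for each $l\ge i$ such that $\pi$ and $\pi'$ have the same visits in $[i,l)$.*

*Proof.* Suppose first that $\pi$ is good. Consider the runs $\pi'$ that extend $\rho$ and satisfy $\langle\pi[i..],\pi'[i..]\rangle\in C$. Under the extra hypotheses, require (b) as well.

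Such runs exist. Without (b), this follows from $q_i\subseteq^Cr$. For (b), let Duplicator follow a winning strategy. If the visits agree on $[i,l)$, her remaining strategy from $(q_l,q'_l)$ guarantees a pattern $\alpha$ with $B^c\alpha\in C$, for a fixed $c$. By cancellation it is winning.

Since $\pi$ is u.p. and $C$ is regular, these runs form an $\omega$-regular set. Choose a u.p. member $\pi'$. It is fair by (W3). The pattern of the two suffixes is periodic, and its rate is the density of $\pi'$ divided by that of $\pi$. If $C$ is not lossy, this rate is at least $1$, and hence equals $1$ by maximality. In either case $\pi'$ is good, and Lemma 4.4 gives (a).

For general $\pi$, choose good runs $\pi_N$ that agree with $\pi$ up to position $N\ge i$. Take a limit point $\pi'\in\mathcal R$ of the corresponding runs $\pi'_N$. A violation of (a) or (b) would be visible in finite prefixes, so both properties pass to the limit. ∎

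The *height* $h(q)$ of a state in a strict partial order is the number of states below it. Height increases strictly along the order. If the order is the strict part of a preorder, height is also weakly monotone along that preorder.

**Theorem 5.2.** *Suppose that $k\ge1$.*

*(a) $P(\mathit{id},R)$ is GFP for every strict partial order $R$ contained in $\subseteq^C$.*

*(b) $P(\sqsubset^E,\subseteq^C)$ is GFP for every $k$-cancellative backward condition $E\subseteq\mathsf{bwlex}$.*

*Proof.* In (a), let $h_i(\pi)$ be the $R$-height of $q_{i+1}$. In (b), let it be the $\sqsubset^E$-height of $q_i$. Let $V_i(\pi)$ consist of the visits of $\pi$ up to position $i$ and its first $k$ visits after $i$. If there are fewer than $k$, or if $k=\infty$, keep them all.

Define the score $s_i(\pi)=(V_i(\pi),h_i(\pi))$. Scores are compared first by $\trianglelefteq$ and then by height. Each $s_i$ is continuous, so its maximizers in a nonempty compact set form a nonempty compact set. Maximize $s_0,s_1,\dots$ successively over $\mathcal R$, and take $\pi$ in the intersection of the resulting sets. Then:

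(†) There are no $\pi'\in\mathcal R$ and $i$ such that $s_l(\pi')\ge s_l(\pi)$ for all $l<i$ and $s_i(\pi')>s_i(\pi)$.

For another run $\pi'$, let $e$ be the first position at which $V(\pi)$ and $V(\pi')$ differ, if there is one. Say that $l$ *sees* $e$ if $e$ exists and $\pi$ has fewer than $k$ visits $t$ with $l<t<e$. Since $k\ge1$, this includes the case $e\le l$. If $l$ sees $e$, then $e$ is also the first difference between $V_l(\pi)$ and $V_l(\pi')$. Otherwise these two sets are equal.

*The run $\pi$ is fair.* Suppose it has no visit after $i$. Extend $\pi[0..i+1]$ to a good run $\pi'$. Then $e\in V(\pi')$, position $i$ sees $e$, and $h_l(\pi')=h_l(\pi)$ for $l\le i$. This contradicts (†).

*No transition of $\pi$ is dominated.* Suppose that $q_i\to q_{i+1}$ is dominated by $p'\to r'$. In (a), take the prefix $\pi[0..i]$, which ends in $p'$. In (b), take Duplicator's winning answer from $(q_i,p')$ when Spoiler retraces $\pi[0..i]$ backwards. This answer is an initial trace, and its pattern against $\pi[0..i]$ is in $E$. In both cases append $p'\to r'$, and extend to $\pi'\in\mathcal R$ by Lemma 5.1 at position $i+1$.

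Let $l\le i$, and suppose first that $l$ sees $e$. Then $e\in V(\pi')$. For $e\le i$, which is possible only in (b), this follows from $E\subseteq\mathsf{bwlex}$. For $e>i$ it follows from Lemma 5.1(a). So $s_l(\pi')>s_l(\pi)$.

Now suppose that $l$ does not see $e$, so that $V_l(\pi')=V_l(\pi)$.

- In (a), $h_l$ is unchanged for $l<i$ and increases for $l=i$.
- In (b), the pattern $\beta$ on positions $l+1,\dots,i$ lies in $B^*\cup B^k\Gamma^*$. Duplicator's remaining backward strategy from $(q_l,q'_l)$ guarantees $\alpha\beta\in E$ for the pattern $\alpha$ built whenever Spoiler reaches an initial state. Since $E$ is $k$-cancellative, $q_l\sqsubseteq^Eq'_l$. Hence $h_l(\pi')\ge h_l(\pi)$, strictly for $l=i$.

Thus no score up to $s_i$ decreases, and $s_i$ increases. This contradicts (†). ∎

**Theorem 5.3.** *Let $E\subseteq\mathsf{bwlex}$ be a backward condition.*

*(a) $P(R,\mathit{id})$ is GFP for every strict partial order $R$ contained in $\subseteq^E$.*

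*(b) $P(\subseteq^E,\sqsubset^C)$ is GFP if $C$ is cancellative and $k\ge1$.*

*Proof.* In (a), define $\mathcal R$ using $C=\mathsf f$, and let $h_i(\pi)$ be the $R$-height of $q_i$. In (b) we have $k=\infty$, and we let $h_i(\pi)$ be the $\sqsubset^C$-height of $q_{i+1}$.

Let $\mathcal R^*$ be the nonempty compact set of runs in $\mathcal R$ with $\trianglelefteq$-greatest visit set. This visit set is infinite. Otherwise, extending a prefix that contains all its visits to a good run would increase it.

For $N\ge1$, choose $\pi\in\mathcal R^*$ with lexicographically greatest $(h_{N-1}(\pi),\dots,h_0(\pi))$. Suppose that $q_i\to q_{i+1}$, with $i<N$, is dominated by $p'\to r'$. Using $q_i\subseteq^Ep'$, replace $\pi[0..i]$ by a matching initial trace ending in $p'$, and append $p'\to r'$. Continue along $\pi$ in (a), and by Lemma 5.1 in (b).

This gives $\pi'\in\mathcal R$ with $V(\pi)\trianglelefteq V(\pi')$. By maximality the two visit sets are equal, and $\pi'\in\mathcal R^*$. We have $h_i(\pi')>h_i(\pi)$. For $l>i$ we have $h_l(\pi')\ge h_l(\pi)$, trivially in (a) and by Lemma 5.1(b) in (b). This contradicts the choice of $\pi$.

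So for each $N$, some run in $\mathcal R^*$ has no dominated transition among its first $N$. A limit point of these runs lies in $\mathcal R^*$. It is therefore fair, and it has no dominated transition. ∎

**Theorem 5.4.** *Let $E\subseteq\mathsf{bwc}$ be a backward condition. Then $P(R,\mathit{id})$ is GFP for every strict partial order $R$ contained in $\subseteq^E$, and $P(\subseteq^E,\sqsubset^{\mathsf{di}})$ is GFP.*

*Proof.* Define $h_i$ as in the previous proof. Among all fair runs, maximize first the number of visits in $[0,N]$, and then $(h_{N-1},\dots,h_0)$.

Suppose that step $i<N$ of the chosen run is dominated. Replace the prefix and this step as before. Continue along the old run for the first rule, and by Duplicator's direct simulation strategy for the second. The new run is fair and has at least as many visits in $[0,N]$. It has larger $h_i$, and no smaller $h_l$ for $l>i$. This is a contradiction.

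The pruned automaton therefore has initial traces on prefixes of $w$ with arbitrarily many visits. Since $w$ has finitely many suffixes, one of these traces visits the same accepting state at two positions where the suffixes of $w$ are equal. Repeating the segment between them gives a fair run on $w$. ∎

## 6 Pruning Counterexamples

For a u.p. set $X\subseteq\mathbb N$, let $r_X$ be the first state of a fresh $a$-labelled lasso whose unique infinite trace has visit set $X$. For $\ell\ge1$ put
$$Z_\ell=\{0,\dots,\ell-1\}\cup\{\ell+(\ell+1)i\mid i\ge0\}.$$
Then
$$\langle Z_\ell,\;Z_\ell+\ell+1\rangle=S^{\ell+1}D^\ell B^\omega.\tag{2}$$
Below, unlabelled arrows read $a$. Outside the lassos, states are initial or accepting only when we say so. Each automaton accepts $a^\omega$ before pruning and rejects it afterwards.

**Lemma 6.1.** *If $C$ is regular and $d(C)=0$, then Rules 1, 3 and 4 are unsound, for every $E$.*

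*Proof.* Take $\ell$ from Corollary 4.2 and put $Z=Z_\ell$. With $p$ initial, consider
$$p\xrightarrow{a,b}p,\qquad p\to q\to r_Z.$$
From $p$, Duplicator can produce the visit set $Z+n$ for every $n\ge2$. By (2), $q\sqsubseteq^Cp$ and $r_Z\sqsubseteq^Cp$. Both relations are strict, also as trace inclusions, since only $p$ reads $b$. Moreover $q\sqsubset^Ep$, where strictness holds because $q$ is not initial.

Hence the $a$-loop at $p$ dominates $p\to q$ in Rules 1 and 4, and dominates $q\to r_Z$ in Rule 3. ∎

**Lemma 6.2.** *If $B^jS^*D^\ell\subseteq E$ with $\ell\ge1$, then Rules 2, 3 and 4 are unsound, for every $C$.*

*Proof.* Take a path $u_1\to\dots\to u_j\to z$ whose first state is initial; for $j=0$ this state is $z$. Add
$$z\to z,\qquad z\to c_0\to c_1\to\dots\to c_\ell\to c_0,\qquad z\to d_1\to\dots\to d_\ell\to c_0,$$
$$d_\ell\to c'_0\to c_1,\qquad c'_0\xrightarrow{b}g\xrightarrow{b}g.$$
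The accepting states are the $u_i$, the $d_i$, and $c_0,c'_0,g$.

In the backward game from $(c_\ell,d_\ell)$, Duplicator walks back to $z$, waits there until Spoiler arrives, and then copies Spoiler's moves. Whenever Spoiler is at the initial state, the pattern lies in $B^jS^*D^\ell$. So $c_\ell\sqsubseteq^Ed_\ell$. This is strict, also as a trace inclusion, since $a^{j+\ell}$ reaches $d_\ell$ but not $c_\ell$. Also $c_0\sqsubset^Cc'_0$.

Thus $c_\ell\to c_0$ is dominated by $d_\ell\to c_0$ in Rules 2 and 3, and by $d_\ell\to c'_0$ in Rule 4. Without it, no $a$-cycle contains an accepting state. ∎

**Lemma 6.3.** *If $C$ is regular and not cancellative, then Rule 4 is unsound, for every $E$.*

*Proof.* By regularity there is a finite or u.p. pattern $\alpha\notin C$ with $B\alpha\in C$. Write $\alpha=\langle X,Y\rangle$ with u.p. sets $X,Y\subseteq\mathbb N$. Take
$$x_0\to x_1\to x_2\to g,\qquad y_0\to y_1\to y_2\to g,\qquad g\to g,$$
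$$y_1\xrightarrow{b}g,\qquad x_2\xrightarrow{b}r_X,\qquad x_2\xrightarrow{b}r_Y,\qquad y_2\xrightarrow{b}r_Y.$$
The states $x_0,y_0$ are initial, and $x_1,y_1,g$ are accepting.

We have $x_1\sqsubset^Cy_1$, since $B\alpha\in C$ and $x_1$ cannot read $b$. We have $y_2\sqsubset^Cx_2$, since $x_2$ has all the moves of $y_2$ and $\alpha\notin C$. Also $x_0\subseteq^Ey_0$ and $y_1\subseteq^Ex_1$. So both $x_0\to x_1$ and $y_1\to y_2$ are deleted. ∎

**Lemma 6.4.** *If $C$ is regular, $k=d(C)\ge1$, and $E$ is not $k$-cancellative, then Rule 3 is unsound.*

*Proof.* Choose $\alpha\notin E$ and $\beta\in B^*\cup B^k\Gamma^*$ with $\alpha\beta\in E$. Both patterns are nonempty. By deleting visits of Spoiler, we may assume that $\beta=B^jD^m$ with $j\ge1$, where $m=0$ or $j=k<\infty$. If $m>0$, take $\ell$ from Corollary 4.2. Otherwise let $\ell=1$. Put $Z=Z_\ell$ and $t=j+1+m$.

The automaton has the following parts.

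- Two paths $x_0\to\dots\to x_t\to r_Z$ and $y_0\to\dots\to y_t\to r_Z$, with $a$-loops at $x_{j+1}$ and $y_{j+1}$. The states $x_0,y_0$ are initial. The states $x_i,y_i$ with $1\le i\le j$ are accepting, and so are $x_{j+2},\dots,x_t$.
- Two fresh $b$-labelled paths $U,U'$ with $|\alpha|$ states each, starting in initial states. Their accepting states are chosen so that $\langle U,U'\rangle=\alpha$. There are $b$-transitions from the end of $U$ to $y_0$, and from the end of $U'$ to both $x_0$ and $y_0$.
- A fresh initial state with a $c$-transition to $x_t$.

We have $x_0\sqsubset^Ey_0$. Duplicator can copy any backward path from $x_0$, while in the converse game Spoiler takes $U$ and forces the pattern $\alpha$.

We also have $x_1\subseteq^Cy_1$. If $m=0$, or if the trace stays in the loop forever, mirror it. Otherwise take the loop $\ell+1$ more times than the given trace does. By (2) the pattern is $B^kS^{m+\ell+1}D^\ell B^\omega$, which is in $C$. So $x_0\to x_1$ is deleted.

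Finally, $y_t\sqsubset^Ex_t$. Duplicator mirrors Spoiler's moves, and answers both $U$ and $U'$ by $U'$. At initial states the pattern is $\alpha\beta$ or contains no $S$. Strictness is due to the $c$-transition. So $y_t\to r_Z$ is deleted as well. ∎

*Proof of Theorems 3.1 and 3.2.* Sufficiency follows from Theorems 5.2–5.4. For necessity, a backward condition not contained in $\mathsf{bwlex}$ has a pattern beginning with some $B^jS$. If it is regular, or not contained in $\mathsf{bwc}$, then Lemmas 4.1 and 6.2 apply. The remaining requirements of Theorem 3.1 are necessary by Lemmas 6.1, 6.3 and 6.4. ∎

**Corollary 6.5.** *The rules*
$$P(\mathit{id},\subset^{\mathsf{pr}}),\qquad P(\subset^{\mathsf{bwlex}},\mathit{id}),\qquad P(\sqsubset^{\mathsf{bwlex}},\subseteq^{\mathsf{pr}}),\qquad P(\subseteq^{\mathsf{bwlex}},\sqsubset^{\mathsf{lex}})$$
*are sound. Each becomes unsound if one of its conditions is replaced by a strictly larger regular condition.*

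*Proof.* Soundness and the maximality of $\mathsf{bwlex}$ follow from Theorem 3.1.

Let a regular condition $C$ strictly contain $C_0\in\{\mathsf{pr},\mathsf{lex}\}$. It is lossy, since it contains $D(SB)^\omega$. Every pattern of $C\setminus C_0$ has infinitely many visits of Spoiler, so by regularity one of them is periodic. By (W3), this pattern begins with $S$ if $C_0=\mathsf{pr}$, and with some $B^jS$ if $C_0=\mathsf{lex}$.

In the first case Lemma 4.4 gives $d(C)=0$. In the second it gives $d(C)<\infty$, so $C$ has depth $0$ or is not cancellative. ∎

**Remark.** The prompt condition is maximal even among arbitrary preorders on subsets of $\mathbb N$ that satisfy (W3), including non-regular ones and ones that measure the time between visits. A strictly larger such preorder has infinite sets $X\le Y$ with $i=\min X<\min Y$. For $Z=\{i,i+1,\dots\}$ we get $Z\le X\le Y\le Z+1$. Rule 1 then fails on $p\xrightarrow{a,b}p\to r_Z$. Rule 3 fails on the automaton of Lemma 6.1 with this $Z$, where $p\to q$ dominates $q\to r_Z$.

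## 7 Automata Minimization

Trace inclusions are expensive, so in practice they are replaced by smaller relations. This is sound by Theorem 3.1. One can use the corresponding simulations, or the transitive closures of the lookahead simulations of [4] played with the new winning conditions.

**Theorem 7.1.** *Let $\mathcal A$ have $n$ states, $m$ transitions and no dead states. Then $\sqsubseteq^{\mathsf{bwlex}}$ is computable in time $O(mn)$. Given fair simulation, so are $\sqsubseteq^{\mathsf{pr}}$ and $\sqsubseteq^{\mathsf{lex}}$.*

*Proof.* The simulation game has $O(mn)$ positions and moves, and safety games are solvable in linear time.

For $\mathsf{bwlex}$, add one bit recording whether the disagreement most recently met in the backward play was an $S$. Duplicator loses if Spoiler's state is initial while this bit is set or her own state is not initial. This is a safety condition.

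For $\mathsf{pr}$, let Duplicator lose at every pair outside $\sqsubseteq^{\mathsf f}$ and at every pair of type $S$. Let her win immediately at the remaining pairs of type $B$ or $D$, and on infinite plays. For $\mathsf{lex}$ do the same, except that the play continues at type $B$.

A winning strategy in this safety game, followed by a fair simulation strategy once the play stops, wins the original game. Conversely, a winning strategy in the original game wins the fair game, so it stays within $\sqsubseteq^{\mathsf f}$. It cannot allow an $S$ before the safety game stops, since Spoiler could then continue along a fair trace and win. ∎

Fair simulation is computable in time $O(mn^3)$ [7], so this bound covers all three relations.

Enlarging a preorder need not enlarge its strict part. To obtain rules that contain the two-sided rules of [4] on every automaton, one can keep the strict side direct and use $P(\sqsubset^{\mathsf{bw}},\subseteq^{\mathsf{pr}})$ and $P(\subseteq^{\mathsf{bwlex}},\sqsubset^{\mathsf{di}})$. Already the simulation version of the first gives an unbounded gain.

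**Theorem 7.2.** *For every $n\ge2$ there is a BA with $n+5$ states, none of them dead, such that:*

1. *No two distinct transitions are related by $P(\subseteq^{\mathsf{bw}},\subseteq^{\mathsf{di}})$ or by $P(\mathit{id},\subseteq^{\mathsf f})$.*
2. *No language-preserving quotient by a preorder contained in $\subseteq^{\mathsf{bw}}$ or in $\subseteq^{\mathsf f}$ merges two states.*
3. *Pruning with $P(\sqsubset^{\mathsf{bw}},\sqsubseteq^{\mathsf{pr}})$ and removing dead states leaves at most five states.*

*In particular, the Heavy-$k$ procedure of [4] leaves this automaton unchanged for every lookahead $k$.*

*Proof.* The initial state is $s$, and the accepting states are $t_a,r_0,\dots,r_{n-1}$. The transitions are
$$s\xrightarrow{c}p,\qquad s\xrightarrow{c,d}p',\qquad p\xrightarrow{d}t_a,\qquad p\xrightarrow{e}r_0,\qquad p'\xrightarrow{e}t_a,$$
$$t_x\xrightarrow{y}t_y\quad(x,y\in\{a,b\}),\qquad r_0\xrightarrow{b}\cdots\xrightarrow{b}r_{n-1}\xrightarrow{a}r_0.$$

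Compare the sets of words that reach distinct states. The only inclusions are from $p$ to $p'$, from $r_0$ to $t_a$, and from $r_i$ to $t_b$ for $i\ge1$. All but the first violate the direct condition on words containing $b$, since $t_b$ is not accepting. So $(p,p')$ is the only nontrivial pair in $\subseteq^{\mathsf{bw}}$.

The states $p,p'$ share only the outgoing letter $e$, and $r_0\not\subseteq^{\mathsf{di}}t_a$. The only nondeterministic choice is between $p$ and $p'$. Their languages are incomparable, as $da^\omega$ and $ea^\omega$ show. This proves 1.

No two distinct states are backward equivalent. The only distinct states with equal languages are $t_a$ and $t_b$, and merging them adds the word $ceb^\omega$. This proves 2.

Finally, $p\sqsubset^{\mathsf{bw}}p'$. Also $r_0\sqsubseteq^{\mathsf{pr}}t_a$, since $t_a$ is accepting and its trace on $(b^{n-1}a)^\omega$ is fair. So $p\xrightarrow{e}r_0$ is deleted and every $r_i$ becomes dead. ∎

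## 8 Conclusion and Future Work

Parallel pruning does not need direct relations. Theorem 3.1 gives the exact requirements for all four rules over regular conditions, and the prompt and lexicographic conditions are maximal choices with polynomial-time simulations.

The classification does not cover non-regular forward conditions, or conditions that measure the time between visits. For non-regular backward conditions it covers only the two rules of Theorem 3.2. We have not implemented the new rules, so their effect on benchmarks remains to be measured.
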